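\documentclass[preprint,floatfix]{revtex4}

\usepackage{amsmath,amssymb,bm}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\mub}{\bar\mu}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Globally stable gapless superconductivity at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two species of relativistic fermions with a local
attraction and unequal chemical potentials, and ask whether a gapless
superconductor can be the mean-field ground state when the condensate
is free to vary in space. We prove that it can. At strong coupling and
for a sufficiently large cut-off, the uniform state lies below every
inhomogeneous condensate, whatever its period, shape and amplitude.
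This holds in all gapless regions of the model, including the
breached-pair phase with two effective Fermi surfaces, which had been
found not to occur as a ground state. We also give explicit parameters
for which this phase is the lowest uniform state, and show that it has
no magnetic instability whenever it has no Sarma instability.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Cooper pairing between species with different Fermi surfaces is a
problem shared by polarized atomic gases and by dense quark matter.
One possible outcome is a uniform superconductor in which some
fermions stay unpaired and form Fermi surfaces of their own
\cite{Sarma,LW,SH}. At weak coupling such a gapless state fails in two
ways. It is a maximum of the effective potential, which is the Sarma
instability \cite{Sarma}, and its Meissner mass is imaginary
\cite{WuYip,HS}. These instabilities point toward phase separation and
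toward the Larkin-Ovchinnikov-Fulde-Ferrell (LOFF) state \cite{LOFF}.

Kitazawa, Rischke and Shovkovy \cite{KRS} showed that strong coupling
changes this picture. Their relativistic model has a phase gSC(1) with
one effective Fermi surface, and a breached-pair phase gSC(2) with
two. For several parameter sets they found numerically that gSC(1) can
minimize the effective potential and have a real Meissner mass. The
phase gSC(2) was magnetically stable in part of its domain, but it was
never the ground state. Breached pairing was also found to be unstable
in non-relativistic gases \cite{PWY,GSW}, and in later relativistic
studies of pion condensation \cite{HJZ} and of the crossover to
Bose-Einstein condensation \cite{DSW,GCH}. It has been stabilized by
adding further ingredients, namely a momentum-dependent interaction
\cite{FGLW}, a second band with its own gap \cite{HZ}, or bosonic
fluctuations in a truncated renormalization-group flow
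\cite{Boettcher}.

In these works stability is tested by comparing uniform states, by
expanding in small perturbations, or by trying a particular LOFF
ansatz. Such tests cannot exclude a crystal of finite amplitude or an
array of domain walls. Rigorous results on the imbalanced
Bardeen-Cooper-Schrieffer (BCS) functional \cite{FHS,LR} assume
translational invariance, while the proof of translational invariance
in Ref.~\cite{DGHL} concerns equal chemical potentials. To our
knowledge, no gapless superconductor of this kind has been shown to be
the minimum among all condensates.

In this paper, we give such a proof for the model of Ref.~\cite{KRS},
with no added ingredient or constraint. Any prescribed values of the
mass, the chemical potentials and the gap describe the unique
mean-field (MF) ground state, once the cut-off is large enough and the
coupling is fixed by the gap equation. The only exception is the line
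on which the two Fermi surfaces of gSC(2) merge, and that line is
never realized. The reason is that the Dirac sea gives the condensate
a rigidity that grows like the logarithm of the cut-off, a fact long
known from derivative expansions \cite{Eguchi}. The main work is to
show that the gapless fermions cannot overcome this rigidity at any
amplitude or wavelength. For this we adapt a method of Frank, Lewin,
Lieb and Seiringer \cite{FLLS}.

Section~\ref{model} defines the energy of a general condensate.
Section~\ref{phase} treats uniform states and locates gSC(2) at
moderate values of the cut-off. In Sec.~\ref{stability}, we relate the
Meissner mass to the curvature of the potential and then prove global
stability. Section~\ref{conclusion} discusses the scope of the
results.

\section{Model and quasiparticle spectrum}
\label{model}

The Lagrangian density of Ref.~\cite{KRS} is
\begin{equation}
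{\cal L}=\bar\psi(i\gamma^\nu\partial_\nu-m+\hat\mu\gamma^0)\psi
+G(\bar\psi i\gamma_5\sigma_1C\bar\psi^T)(\psi^Ti\gamma_5\sigma_1C\psi),
\end{equation}
where $\psi$ has two flavors of mass $m\ge0$, the Pauli matrix
$\sigma_1$ acts on flavor, and $\hat\mu={\rm diag}(\mub+h,\mub-h)$. We
take $\mub>0$ and write $h\equiv\delta\mu\ge0$ for the mismatch. The
temperature is zero, and fermion momenta are cut off at
$\Lambda>\mub+h$.

In the MF approximation, the first flavor is coupled to the charge
conjugate of the second by $i\gamma^0\gamma_5\Delta({\bf x})$. The
matrix $i\gamma^0\gamma_5$ is unitary and anticommutes with the free
Dirac Hamiltonian. Absorbing it into the lower Nambu-Gor'kov
component, we obtain the $8\times8$ quasiparticle Hamiltonian $H-h$,
with
\begin{equation}
H=P\begin{pmatrix}\xi&\Delta({\bf x})\\
\Delta^*({\bf x})&-\xi\end{pmatrix}P,
\qquad
\xi=-i\bm\alpha\cdot\nabla+\gamma^0m-\mub .
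\label{H}
\end{equation}
Here $P_M$ projects on momenta $k\le M$, and $P\equiv P_\Lambda$. We
also write $n_M=M^3/6\pi^2$.

We allow $\Delta({\bf x})$ to be any complex, locally
square-integrable function that is periodic on some Bravais lattice.
Since the unit cell is arbitrary, this includes all LOFF crystals,
arrays of vortices or domain walls, and mixtures of macroscopic
domains. Spatial averages are denoted by $\av{\cdots}$. A periodic
operator $O$ has the matrix-valued density
\begin{equation}
\rho_O({\bf x})=O({\bf x},{\bf x})
=\sum_{\bf q}e^{i{\bf q}\cdot{\bf x}}
\int\frac{d^3k}{(2\pi)^3}\,O({\bf k}+{\bf q},{\bf k}),
\label{rho}
\end{equation}
where ${\bf q}$ runs over the reciprocal lattice. Its trace per unit
volume is $\Tr O=\av{\tr\rho_O}$. Because of the cut-off, $\Tr$ is an
integral over Bloch momenta of traces of finite matrices, so matrix
inequalities apply to it directly. We write $\|O\|$ for the operator
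norm, $\|O\|_2^2=\Tr O^\dagger O$, and $|U|^2=\tr U^\dagger U$ for an
$8\times8$ matrix.

Time reversal, combined with the second Pauli matrix in Nambu-Gor'kov
space, maps $H$ to $-H$. The MF grand potential per unit volume is
therefore
\begin{equation}
\Omega[\Delta]=\frac{\av{|\Delta|^2}}{4G}-\frac12\Tr|H-h|
=\frac{\av{|\Delta|^2}}{4G}-\frac12\Tr\max(|H|,h).
\label{Omega}
\end{equation}
For constant $\Delta\ge0$ it reduces to the effective potential of
Ref.~\cite{KRS},
\begin{equation}
V(\Delta)=\frac{\Delta^2}{4G}
-\frac1{\pi^2}\int_0^\Lambda k^2dk\sum_\pm\max(\epsilon_\pm,h),
\label{V}
\end{equation}
where $\epsilon_\pm=\sqrt{E_\pm^2+\Delta^2}$, $E_\pm=E_k\pm\mub$ and
$E_k=\sqrt{k^2+m^2}$.

Gapless modes require $\Delta\le h$ and occur where
\begin{equation}
|E_\pm|=t_\Delta\equiv\sqrt{h^2-\Delta^2}.
\label{nodes}
\end{equation}
For $0<t_\Delta<\mub-m$ the particle branch has two Fermi surfaces,
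and this is the phase gSC(2). For $|\mub-m|<t_\Delta<\mub+m$ it has
one, and this is gSC(1). For $t_\Delta>\mub+m$ there is an
antiparticle Fermi surface as well \cite{HJZ,DSW}. The two surfaces of
gSC(2) merge on the line
\begin{equation}
\Delta=h,\qquad \mub\ge m,
\label{line}
\end{equation}
which ends at the splitting point of Ref.~\cite{SS}.

\section{Phase diagram}
\label{phase}

In this section, we consider uniform condensates. With
$\theta_\pm=\theta(\epsilon_\pm-h)$, we have
\begin{equation}
V'(\Delta)=\Delta\left[\frac1{2G}-\frac{F(\Delta)}{\pi^2}\right],
\qquad
F(\Delta)=\int_0^\Lambda k^2dk\sum_\pm\frac{\theta_\pm}{\epsilon_\pm}.
\label{Vprime}
\end{equation}
Any prescribed $\Delta_0>0$ thus solves the gap equation at the
coupling
\begin{equation}
G=\frac{\pi^2}{2F(\Delta_0)} .
\label{gap}
\end{equation}
For large $\Lambda$ this approaches $G_c=\pi^2/2\Lambda^2$, at which
the massless vacuum becomes unstable to pairing. In this sense all the
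states below are strongly coupled.

It is convenient to use $t=|E_\pm|$ as the integration variable. A
given $t$ corresponds to the energies $a=\mub+t$ and $b=|\mub-t|$,
where $b$ belongs to an antiparticle if $t>\mub$. Let
$p_E=\sqrt{E^2-m^2}$ for $E>m$, and $p_E=0$ otherwise. Then
$F'=-\Delta J$ and $V''(\Delta_0)=\Delta_0^2J/\pi^2$, where
\begin{gather}
J=\int_0^\infty dt\,N(t)\,\cK(t),\qquad
\cK(t)=\frac{\theta(\epsilon-h)}{\epsilon^3}
-\frac{\delta(\epsilon-h)}{\epsilon^2},\qquad
\epsilon=\sqrt{t^2+\Delta^2},
\label{J}\\
N(t)=ap_a\,\theta(E_\Lambda-a)+bp_b\,\theta(E_\Lambda-b).
\label{N}
\end{gather}
For $\Delta<h$ we have $\int_{t_\Delta}^\infty t\,dt/\epsilon^3=1/h$,
and so
\begin{equation}
J=\int_{t_\Delta}^\infty\frac{N(t)\,dt}{\epsilon^3}
-\frac{N(t_\Delta)}{ht_\Delta}
=\int_{t_\Delta}^\infty\frac{t\,dt}{\epsilon^3}
\left[\frac{N(t)}{t}-\frac{N(t_\Delta)}{t_\Delta}\right].
\label{J2}
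\end{equation}

The last form shows why relativity matters. In a non-relativistic gas
with chemical potential $\mu'>0$, one has
$N\propto\sqrt{\mu'+t}+\theta(\mu'-t)\sqrt{\mu'-t}$. Then $N/t$ is
strictly decreasing, and every breached-pair state has $J<0$, in
agreement with the numerical results of Ref.~\cite{GSW}. For Dirac
fermions, $N/t$ grows like $2t$ at high energies and contributes
$2\ln\Lambda$ to $J$.

Let us show that a moderate cut-off is enough to make gSC(2) the
absolute minimum of $V$. We take $m=0$, $h\le\mub$ and
$L\equiv\Lambda-\mub\ge\mub$, so that every $0<\Delta<h$ belongs to
gSC(2). In this case $N=2(\mub^2+t^2)$ for $t<L$. We drop the positive
contribution of $t>L$ in the first form of Eq.~(\ref{J2}). The
primitives of $t^2/\epsilon^3$ and $1/\epsilon^3$ are
$\ln(t+\epsilon)-t/\epsilon$ and $-1/[\epsilon(\epsilon+t)]$. Using
$\epsilon\ge L$ at the upper limit, and setting $s=t_\Delta/h$, we
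find
\begin{equation}
\frac1{2h^2}\frac{dF}{ds}=\frac{sJ}{2}\ge
\phi(s)\equiv s\,[\ell_0-\ln(1+s)]-\frac{\mub^2}{h^2(1+s)},
\qquad
\ell_0=\ln\frac{2L}{h}-1-\frac{\mub^2}{2L^2}.
\end{equation}
Now suppose that $0<\Delta_0<h$ and
\begin{equation}
\left(1-\frac{\Delta_0^2}{h^2}\right)\ell_0
>\frac12+2\ln2\,\frac{\mub^2}{h^2},
\label{criterion}
\end{equation}
and let $s_0$ be the value of $s$ at $\Delta_0$. Since
$\ell_0>\frac12+\ln2$, the function $\phi$ increases on $[0,1]$. Since
$\int_0^1s\ln(1+s)ds=\frac14$, condition (\ref{criterion}) gives
$\int_0^{s_0}\phi\,ds>0$. Hence $\phi>0$ on $[s_0,1]$, and
$\int_s^{s_0}\phi\,ds'>0$ for every $s<s_0$. Moreover, $F$ decreases
for $\Delta>h$. It follows that $F(\Delta)-F(\Delta_0)$ is positive
for all $\Delta<\Delta_0$ and negative for all $\Delta>\Delta_0$. By
Eq.~(\ref{Vprime}), $\Delta_0$ is the unique minimum of $V$, and
$V''(\Delta_0)>0$.

For example, let $h=0.8\,\mub$, $\Lambda=20\,\mub$ and
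$\Delta_0=0.2\,\mub$. The two sides of Eq.~(\ref{criterion}) are
$2.68$ and $2.67$, and the Fermi momenta are $0.23\,\mub$ and
$1.77\,\mub$. The criterion also holds for every larger $\Lambda$ and
smaller $\Delta_0$. A unique minimum moves continuously with the
parameters, so gSC(2) persists for small $m>0$. There is no conflict
with the numerical results of Ref.~\cite{KRS}, which were obtained for
$h=m/2$ and $m/\Lambda\ge0.1$.

The line (\ref{line}), on the other hand, is inaccessible for any
cut-off. Indeed, $V$ is the sum of a smooth function and the term
$-\pi^{-2}\int k^2dk\sum_\pm(h-\epsilon_\pm)_+$, where
$x_+=\max(x,0)$. This term vanishes for $\Delta\ge h$. Just below
$\Delta=h$ it behaves like $-(h-\Delta)^{3/2}$ if $\mub>m$, and like
$-(h-\Delta)^{7/4}$ if $\mub=m$. If the smooth part has negative slope
at $h$, then $V$ decreases to the right. Otherwise $V$ decreases to
the left, because both exponents are smaller than two. At the
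splitting point this was already noted in Ref.~\cite{KRS}.

\section{Stability Analysis}
\label{stability}

In this section, we let the condensate vary in space. We begin with
the magnetic screening mass and then turn to arbitrary
inhomogeneities. Throughout, $\epsilon_\pm$ and $\cK$ are evaluated at
$\Delta_0$, and $t_0\equiv t_{\Delta_0}$.

{\em Magnetic screening mass.} The contributions to the current-current
correlator computed in Ref.~\cite{KRS} add up to
\begin{equation}
3\pi^2m_M^2=\int_0^\Lambda dk\left\{
-\frac{k^4}{E_k^2}\sum_\pm\delta(\epsilon_\pm-h)
+\frac{d}{dk}\Big(\frac{k^3}{E_k}\Big)
\Big[2-\sum_\pm\frac{\theta_\pm E_\pm}{\epsilon_\pm}
+\frac{\Delta_0^2}{\mub}\Big(\frac{\theta_-}{\epsilon_-}
-\frac{\theta_+}{\epsilon_+}\Big)\Big]\right\}.
\label{mM}
\end{equation}
(In the formulas of that paper we read $E_\pm$ as $E_k\pm\mub$, and we
fix the sign of the subtraction so that $m_M=0$ in the vacuum.) The
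first term is the intraband response, and the second is the
particle-antiparticle response. We integrate the second by parts,
using
\begin{equation}
\frac{d}{dE_k}\frac{\theta_\pm E_\pm}{\epsilon_\pm}
=\Delta_0^2\,\cK(|E_\pm|)+\delta(\epsilon_\pm-h),\qquad
\frac{d}{dE_k}\frac{\theta_\pm}{\epsilon_\pm}=-E_\pm\,\cK(|E_\pm|).
\end{equation}
The bulk terms combine into
$(\Delta_0^2/\mub)\int dE_k\,k^3[\cK(|E_-|)-\cK(E_+)]$. The boundary
terms can be written as integrals over $t$ by means of the same two
identities. For a gSC(2) state with $\Lambda\ge2\mub$, the result is
\begin{equation}
m_M^2=\frac{\Delta_0^2}{3\pi^2}\int_0^\infty dt\,\tilde N\cK,
\qquad
\tilde N=\begin{cases}
[p_a^3+{\rm sgn}(\mub-t)\,p_b^3]/\mub, & t<E_\Lambda-\mub,\\
2\Lambda^3/E_\Lambda+(b\Lambda^3/E_\Lambda-p_b^3)/\mub,
 & |t-E_\Lambda|<\mub,\\
2\Lambda^3/E_\Lambda, & t>E_\Lambda+\mub .
\end{cases}
\label{mM2}
\end{equation}

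Thus $m_M^2$ and $V''$ involve the same kernel, which is negative only
at $t=t_0$ and vanishes below it. We now check that the ratio
$R=\tilde N/N$ obeys $R(t)\ge R(t_0)$ for all $t>t_0$.

For $t<\mub-m$ and $m>0$, put $a=m\cosh(\eta+\zeta)$ and
$b=m\cosh(\eta-\zeta)$ with $0\le\zeta\le\eta$. In terms of
$z=\tanh^2\zeta$, which increases with $t$, and $r=m^2/\mub^2$,
\begin{equation}
R=\frac{\tanh^2\eta+3z}{1+z}=3-\frac2{1+z}-\frac{r}{1-z^2},
\qquad
\frac{dR}{dz}=\frac{2[(1-z)^2-rz]}{(1-z^2)^2}.
\end{equation}
From $\mub=m\cosh\eta\cosh\zeta\ge m\cosh^2\zeta$ we get
$(1-z)^2\ge r$. For $m=0$ the same formulas hold with $r=0$ and
$z=t^2/\mub^2$. Hence $R$ increases from $1-r$ to
$R_*=2-2m/(2\mub-m)\le2$. It remains to see that $R\ge R_*$ for
$t>\mub-m$.

For $\mub-m<t<\min(\mub+m,E_\Lambda-\mub)$, the ratio
$R=(a^2-m^2)/\mub a$ continues to increase. For
$\mub+m<t<E_\Lambda-\mub$, the concave function $p_E$ lies above its
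chord, so
\begin{equation}
p_a^3-p_b^3=3\int_b^aEp_E\,dE\ge(a-b)(ap_a+bp_b),
\end{equation}
and $R\ge2$ because $a-b=2\mub$. For $t>E_\Lambda-\mub$ we have
$\tilde N\ge2\Lambda^3/E_\Lambda$ and $N\le\Lambda E_\Lambda$, which
gives $R\ge2-2m^2/E_\Lambda^2\ge R_*$.

The function $\tilde N-R(t_0)N$ therefore vanishes at $t_0$, is
non-negative above it, and is positive at large $t$. Its integral
against $\cK$ is positive, i.e.,
\begin{equation}
m_M^2>\tfrac13R(t_0)\,V''(\Delta_0),
\qquad R(t_0)\ge1-\frac{m^2}{\mub^2}>0 .
\label{implication}
\end{equation}
A gSC(2) state without the Sarma instability is thus automatically
free of the magnetic one. Such an ordering of the two criteria was
observed numerically in the non-relativistic case \cite{GSW}. In
particular, all states obeying Eq.~(\ref{criterion}) have $m_M^2>0$.
Their susceptibility matrix is also non-negative, because $V$, and
hence $\min_\Delta V$, is concave in the chemical potentials.

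{\em Global stability.} Our main result is the following.

\begin{quote}
Fix $m\ge0$, $\mub>0$, $h\ge0$ and $\Delta_0>0$ not on the line
(\ref{line}). There is a $\Lambda_0$ such that, for every
$\Lambda\ge\Lambda_0$ and with $G$ given by Eq.~(\ref{gap}),
\begin{equation}
\Omega[\Delta]\ge V(\Delta_0)
\label{main}
\end{equation}
for every periodic $\Delta({\bf x})$ on every lattice. Equality holds
only if $\Delta({\bf x})=\Delta_0e^{i\varphi}$ with a constant phase.
\end{quote}

For the proof we use units with $\Delta_0=1$. The symbols $C$ and $c$
denote positive constants that depend only on $m$, $\mub$ and $h$, and
may change from line to line. They never depend on $\Lambda$, on the
lattice, or on $\Delta({\bf x})$.

{\em Step 1: reduction to bounded condensates.} Fix a lattice. Fourier
components of $\Delta$ with $q\ge2\Lambda$ do not enter $H$ and only
raise $\Omega$. As a function of the finitely many remaining
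components, $\Omega$ is continuous and grows at infinity. A minimizer
therefore exists, and it is enough to show that every minimizer equals
$e^{i\varphi}$ with constant $\varphi$.

Let $\Delta$ be a minimizer, and keep $S=-{\rm sgn}(H-h)$ fixed. For
any $\Delta'$, the quadratic functional
$\av{|\Delta'|^2}/4G+\frac12\Tr S(H[\Delta']-h)$ is at least
$\Omega[\Delta']$, with equality at $\Delta'=\Delta$. So $\Delta$
minimizes it too, which gives $\Delta=-2G\tr\rho_S^{12}$. The
superscript denotes the off-diagonal Nambu-Gor'kov block. Since
$\|S\|\le1$, each entry of $\rho_S$ is bounded by $n_\Lambda$, and its
gradient by $2\Lambda n_\Lambda$. With $G\le C/\Lambda^2$ we obtain
\begin{equation}
|\Delta({\bf x})|\le C\Lambda,\qquad
|\nabla\Delta({\bf x})|\le C\Lambda^2 .
\label{apriori}
\end{equation}

{\em Step 2: squaring the Hamiltonian.} Omitting the inner projector
in $H^2$ gives $H^2\le A$, where
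\begin{equation}
A=K+W,\quad K=P(\xi^2+1)P,\quad W=PwP,\quad
w=\begin{pmatrix}|\Delta|^2-1&-i\bm\alpha\cdot\nabla\Delta\\
i\bm\alpha\cdot\nabla\Delta^*&|\Delta|^2-1\end{pmatrix}.
\label{A}
\end{equation}
The operator $K$ has eigenvalues $\epsilon_\pm^2\ge1$, each fourfold
degenerate. The function $g(x)=-\max(\sqrt x,h)$ is non-increasing, so
$\Tr g(H^2)\ge\Tr g(A)$. By the gap equation,
$\Tr g'(K)W=-\av{|\Delta|^2-1}/2G$. Writing $g=-\sqrt x-f$ with
$f(x)=(h-\sqrt x)_+$, we arrive at
\begin{gather}
2\{\Omega[\Delta]-V(\Delta_0)\}\ge\Tr[g(A)-g(K)-g'(K)W]=\cS-\cF,
\label{SF}\\
\cS=\Tr\left[\sqrt K-\sqrt A+\tfrac12K^{-1/2}W\right],\qquad
\cF=\Tr[f(A)-f(K)-f'(K)W].
\end{gather}
Here $\cS$ is the cost of deforming the Dirac sea, and $\cF$ is the
gain from rearranging the unpaired fermions.

We measure the size of the deformation by
$\cE=\|W\|_2^2/\Lambda^3$. The norm $\|W\|_2^2$ is the sum of
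$|w_{\bf q}|^2$ weighted with the phase-space volume of the region
$k\le\Lambda$, $|{\bf k}+{\bf q}|\le\Lambda$. For $q\le3\Lambda/2$
this region contains a ball of radius $\Lambda/4$, so
$\sum_{q\le3\Lambda/2}|w_{\bf q}|^2\le C\cE$. Consequently,
\begin{equation}
\|v(k)W\|_2^2\le C\cE\int d^3k\,|v(k)|^2
\label{vW}
\end{equation}
for any scalar function $v$ supported in $k\le\Lambda/2$.

Let $\Gamma$ and $\Gamma_0$ project on the eigenvalues below $h^2$ of
$A$ and $K$, respectively. Choose $M_0\ge1$ such that $K-h^2\ge k^2/2$
for $k\ge M_0$. At a given Bloch momentum, let $|i\rangle$ be the
eigenvectors of $A$, with eigenvalues $x_i\ge0$. Let $|j\rangle$ be
the plane-wave eigenvectors of $K$, with eigenvalues $y_j\ge1$. Then
\begin{equation}
\langle j|W|i\rangle=(x_i-y_j)\langle j|i\rangle .
\label{overlap}
\end{equation}
For $x_i<h^2$ and $k_j>M_0$, this gives
$|\langle j|i\rangle|\le2|\langle j|W|i\rangle|/k_j^2$. We sum the
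squares, using Eq.~(\ref{vW}) for $k_j\le\Lambda/2$ and the definition
of $\cE$ for larger $k_j$. The result is
\begin{equation}
\|(P-P_M)\Gamma\|_2^2\le C\cE/M,\qquad M_0\le M\le\Lambda/2 .
\label{tail}
\end{equation}

{\em Step 3: the gain of the unpaired fermions.} We introduce two
scales $M_0\le M_1\le M_2$, to be chosen independently of $\Lambda$,
and denote their projectors by $P_1$ and $P_2$. By
Eq.~(\ref{overlap}), $\cF$ is the integral over Bloch momenta of
$\sum_{ij}|\langle j|i\rangle|^2B(x_i,y_j)$, where
$B(x,y)=f(x)-f(y)-f'(y)(x-y)$. The set where $y_j=h^2$ has measure
zero. Using $y\ge1$, we distinguish three cases.

(i) If $x,y\ge h^2$, then $B=0$.

(ii) If $x,y<h^2$, then $B=(\sqrt x-\sqrt y)^2/2\sqrt y\le(x-y)^2$.
These terms contribute at most $\Tr WZ$, where
$Z=\Gamma W\Gamma_0$.

(iii) If $x$ and $y$ lie on opposite sides of $h^2$, then
$B\le|x-y|$. Indeed, $B\le(x-y)/2\sqrt y$ for $y<h^2$, and
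$B=h-\sqrt x\le\sqrt y-\sqrt x$ for $y>h^2$. For $k_j\le M_1$ we
weaken this to $B\le2|x-y|-|y-h^2|$. With $Q=\Gamma-\Gamma_0$, these
terms contribute at most $-2\Tr WQP_1-\cT$, where
\begin{equation}
\cT=\Tr P_1(K-h^2)Q\ge0 .
\end{equation}
For $k_j>M_1$ we have $x<h^2<y$, and we use $B\le h$ together with
Eq.~(\ref{tail}).

Adding the cases, we find
\begin{equation}
\cF\le\Tr WD-\cT+C\cE/M_1,\qquad D=Z-2QP_1 .
\end{equation}
Note that $D=DP_1$. Also $\|D\|\le2h^2+2$, because
$Z=\Gamma A\Gamma_0-\Gamma K\Gamma_0$. The high-momentum part of $D$
is $(P-P_2)D=(P-P_2)\Gamma(Z-2P_1)$. By Eqs.~(\ref{vW}) and
(\ref{tail}),
\begin{equation}
|\Tr W(P-P_2)D|\le C\|P_1W\|_2\,\|(P-P_2)\Gamma\|_2
\le C(M_1^3/M_2)^{1/2}\cE .
\end{equation}
The remaining part couples to $w$ through its density. If
$U({\bf x})$ is the Hermitian part of $\rho_{P_2D}({\bf x})$, then
\begin{equation}
\cF\le\av{\tr wU}-\cT+C\left[M_1^{-1}+(M_1^3/M_2)^{1/2}\right]\cE .
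\label{Fbound}
\end{equation}
The function $U$ contains only wave vectors $q\le2M_2$, and it obeys
$|U({\bf x})|\le CM_2^3$.

{\em Step 4: the cost of modulating the density.} Let $C_1$ denote
constants that may also depend on $M_1$. We claim that
\begin{equation}
\av{|U|^2}\le C_1(\cE+\cT).
\label{Ubound}
\end{equation}
Write $P_2D=P_2Z-2(P_2-P_1)\Gamma P_1-2P_1QP_1$. For any $O=OP_1$, the
Schwarz inequality in Eq.~(\ref{rho}) gives
$\av{|\rho_O|^2}\le n_{M_1}\|O\|_2^2$. By Eqs.~(\ref{vW}) and
(\ref{tail}), the first two terms therefore contribute at most
$C_1\cE$. What is left to prove is
\begin{equation}
\av{|\rho_{P_1QP_1}|^2}\le C_1\cT .
\label{LT}
\end{equation}
This is an analogue of the positive-density Lieb-Thirring inequality
of Ref.~\cite{FLLS}. We follow the strategy of that work, which uses
an argument of Rumin \cite{Rumin}, and give the details for the
present spectrum.

We need the zeros of $\lambda_\pm(k)=\epsilon_\pm^2-h^2$. Off the line
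(\ref{line}), zeros exist only if $h>1$. They lie at $E_k=\mub+t_0$
and $E_k=|\mub-t_0|$, whenever these energies are at least $m$. Each
zero at $k>0$ is simple and belongs to one branch only. Near a possible
zero at $k=0$ we have $|\lambda_\pm|\ge ck^2$. With $\kappa=|K-h^2|$,
it follows that
\begin{equation}
\Tr P_1\theta(e-\kappa)\le C_1e\quad\mbox{for all }e>0 .
\label{dos}
\end{equation}

We split $P_1QP_1=Q_+-Q_-+Q_0+Q_0^\dagger$, where
\begin{equation}
Q_+=\Gamma_1\Gamma\Gamma_1,\qquad
Q_-=\Gamma_0(P-\Gamma)\Gamma_0,\qquad
Q_0=\Gamma_1\Gamma\Gamma_0,\qquad \Gamma_1=P_1-\Gamma_0 .
\end{equation}
Then $0\le Q_\pm\le P_1$ and $\cT=\Tr\kappa Q_++\Tr\kappa Q_-$.

Let $\varrho({\bf x})$ be the scalar density $\tr\rho$ of $Q_+$, and
let $\varrho_e({\bf x})$ be that of
$\theta(\kappa-e)Q_+\theta(\kappa-e)$. The quantity
$\sqrt{\varrho({\bf x})}$ is the norm of $Q_+^{1/2}$ applied to
$P_1\delta_{\bf x}$, with the eight components summed in quadrature.
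We split this vector into its parts with $\kappa>e$ and $\kappa\le e$.
The triangle inequality, $\|Q_+\|\le1$ and Eq.~(\ref{dos}) give
$\sqrt\varrho\le\sqrt{\varrho_e}+\sqrt{C_1e}$. Hence
\begin{equation}
\Tr\kappa Q_+=\int_0^\infty de\,\av{\varrho_e}
\ge\Big\langle\int_0^\infty de\,
\big(\sqrt\varrho-\sqrt{C_1e}\big)_+^2\Big\rangle
=\frac{\av{\varrho^2}}{6C_1}.
\end{equation}
Since $\rho_{Q_+}$ is a positive matrix, $|\rho_{Q_+}|\le\varrho$. The
same argument applies to $Q_-$.

For the off-diagonal block we have $Q_0Q_0^\dagger\le Q_+$. Since
$Q_0=-\Gamma_1(P-\Gamma)\Gamma_0$, we also have
$Q_0^\dagger Q_0\le Q_-$. We decompose $Q_0$ into the two branches and
apply the Schwarz inequality in Eq.~(\ref{rho}), with the sum of the
initial and final values of $\kappa$ as the weight. This gives
\begin{gather}
\av{|\rho_{Q_0}|^2}\le\Big[\sup_q\chi(q)\Big]
\Tr\kappa\,(Q_0Q_0^\dagger+Q_0^\dagger Q_0)
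\le\Big[\sup_q\chi(q)\Big]\cT,\\
\chi(q)=\sum_{\sigma,\sigma'=\pm}\int_{k,k'\le M_1}
\frac{d^3k}{(2\pi)^3}\,
\frac{\theta(-\lambda_\sigma(k))\,\theta(\lambda_{\sigma'}(k'))}
{|\lambda_\sigma(k)|+|\lambda_{\sigma'}(k')|},
\qquad k'=|{\bf k}+{\bf q}| .
\end{gather}

To bound this Lindhard function, surround the zeros by small,
separated intervals. Unless $k$ and $k'$ both lie near zeros of their
respective branches, the denominator is at least $c$. A zero at the
origin gives a bounded contribution, because $k^{-2}$ is integrable.
In the remaining cases we use $d^3k=2\pi kk'\,dk\,dk'/q$, with
$|k-k'|\le q$. Let $u$ and $u'$ be the distances of $k$ and $k'$ from
their zeros, so that the denominator is at least $c(u+u')$. If the two
zeros differ, then $q\ge c$, and $\int du\,du'/(u+u')$ is finite. If
they coincide, the step functions place $k$ and $k'$ on opposite
sides. Then $u+u'\le q$, and the contribution is at most
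\begin{equation}
\frac Cq\int_{u+u'\le q}\frac{du\,du'}{u+u'}=C .
\end{equation}
At $q=0$ these last two regions are empty. Thus $\chi\le C_1$, which
proves Eqs.~(\ref{LT}) and (\ref{Ubound}).

{\em Step 5: the rigidity of the Dirac sea.} From
$\sqrt x-\sqrt y=\pi^{-1}\int_0^\infty d\omega\,
\ln[(x+\omega^2)/(y+\omega^2)]$ we obtain
\begin{equation}
\cS=\frac1\pi\int_0^\infty d\omega\,\Tr[X-\ln(1+X)],\qquad
X=K_\omega^{-1/2}WK_\omega^{-1/2},
\label{Sint}
\end{equation}
where $K_\omega=K+\omega^2$. Since $A\ge0$, we have $1+X>0$, and the
integrand is non-negative. We keep two ranges of $\omega$.

For $\Lambda\le\omega\le2\Lambda$, Eq.~(\ref{apriori}) gives
$\|X\|\le C$. The integrand is then at least
$c\Tr X^2\ge c\|W\|_2^2/\Lambda^4$. This range contributes at least
$c_0\cE$, with $c_0>0$ independent of $M_1$ and $M_2$.

The second range is $\omega_0\le\omega\le\Lambda/2$, where
$\omega_0\ge2M_2$ and $\ell\equiv\ln(\Lambda/2\omega_0)\ge1$. For any
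Hermitian $Y$ with $\|Y\|\le\frac12$,
\begin{equation}
\Tr[X-\ln(1+X)]\ge\Tr[XY+Y+\ln(1-Y)]\ge\Tr[XY-Y^2].
\label{dual}
\end{equation}
The first inequality is $\Tr(O-1-\ln O)\ge0$ for
$O=(1-Y)^{1/2}(1+X)(1-Y)^{1/2}$. We choose
\begin{equation}
Y=\frac{\pi}{2\ell\,\omega\,n_\omega}\,
K_\omega^{1/2}(P_\omega U+UP_\omega)K_\omega^{1/2},
\end{equation}
with the function $U$ of Step 3. This operator involves only momenta
$k\le2\omega\le\Lambda$, where $K_\omega\le C\omega^2$. Therefore
\begin{equation}
\Tr XY=\frac{\pi\av{\tr wU}}{\ell\,\omega},\qquad
\Tr Y^2\le\frac{C\av{|U|^2}}{\ell^2\omega},\qquad
\|Y\|\le\frac{CM_2^3}{\omega^2}.
\end{equation}
We fix $\omega_0$, depending on $M_2$ but not on $\Lambda$, so that
$\|Y\|\le\frac12$. Integrating Eq.~(\ref{dual}) over $\omega$ and
adding the first range, we find
\begin{equation}
\cS\ge c_0\cE+\av{\tr wU}-\frac C\ell\av{|U|^2}.
\label{Sbound}
\end{equation}

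{\em Step 6: conclusion.} The terms $\av{\tr wU}$ cancel between
Eqs.~(\ref{Fbound}) and (\ref{Sbound}). Using Eq.~(\ref{Ubound}), we
are left with
\begin{equation}
\cS-\cF\ge
\left[c_0-\frac C{M_1}-C\Big(\frac{M_1^3}{M_2}\Big)^{1/2}
-\frac{C_1}\ell\right]\cE+\left[1-\frac{C_1}\ell\right]\cT .
\end{equation}
We choose first $M_1$, then $M_2$, and finally $\Lambda_0$, so that
each negative term in the first bracket is at most $c_0/4$ in
magnitude and the second bracket is non-negative. None of these
choices depends on the lattice. Equation (\ref{SF}) now gives
\begin{equation}
\Omega[\Delta]-V(\Delta_0)\ge\frac{c_0}{8}\,\cE .
\label{final}
\end{equation}
A minimizer has $\Omega[\Delta]\le V(\Delta_0)$, and hence $\cE=0$.
This means that $w_{\bf q}=0$ for all $q<2\Lambda$. Since $\Delta$
contains no other wave vectors, $\nabla\Delta=0$, and then $w_{\bf 0}=0$
gives $|\Delta|=1$. This completes the proof of Eq.~(\ref{main}).

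We add two remarks. First, the constants are uniform on compact
subsets of the gSC(2) region, where the Fermi momenta stay separated
and the Fermi velocities stay positive. At a fixed large $\Lambda$,
breached pairing is therefore the ground state over a whole range of
couplings and chemical potentials. The same is true of gSC(1).

Second, inhomogeneous phases of four-fermion models are known to be
sensitive to the regulator \cite{PWW}. A sharp cut-off penalizes a
modulation by a spurious energy of order $\Lambda q|\Delta_{\bf q}|^2$,
because states scattered across $k=\Lambda$ are lost. Our proof does
not rely on this energy. It is contained in $A-H^2$, which was
discarded in Step 2. The logarithm that controls the gapless fermions
is built up over all scales between $\omega_0$ and $\Lambda$.

\section{Discussion and Summary}
\label{conclusion}

In this paper, we proved that gapless superconductors can be MF ground
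states among all periodic condensates. For $\mub>0$ the classification
is complete. Every uniform paired state off the line (\ref{line}) is
the unique ground state, up to its phase, at a suitable coupling and a
large enough cut-off. No state on that line is even a local minimum.
This strengthens the stability of gSC(1) found in Ref.~\cite{KRS}, and
it adds gSC(2) to the phase diagram of the same model.

Stable breached pairing therefore needs neither unequal masses, nor a
momentum-dependent gap, nor a second order parameter. The closest known
mechanism is that of He and Zhuang \cite{HZ}, in which a gapped band
supports the condensate of a gapless one. Here the high-momentum
states of the Dirac fermions themselves play this role. Equation
(\ref{J2}) shows that a single parabolic band cannot do so.

The results have several limits. We have not evaluated $\Lambda_0$,
and the value implied by the proof would be very large. At moderate
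cut-offs, such as $\Lambda=20\,\mub$, we have shown that gSC(2) is the
absolute minimum of $V$, with a real Meissner mass and a non-negative
susceptibility matrix. We have not shown Eq.~(\ref{main}) there. At
large $\Lambda$ the coupling must be close to $G_c$, as is usual when
all physical scales lie far below the cut-off. Models of quark matter
have $\Lambda$ comparable to $\mub$ and contain further color
currents, so our results make no direct prediction for compact stars.

Finally, as in Ref.~\cite{KRS}, we worked in the MF approximation with
a single pairing channel. Beyond it, the exchange of collective modes
may pair the remaining gapless fermions at a lower energy scale
\cite{BFS}. It would be interesting to study this effect in the
breached-pair phase, and to find the smallest cut-off for which
Eq.~(\ref{main}) holds.

\end{document}
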